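\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}
\usepackage{cite}

\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Hint}{H_{\rm int}}
\newcommand{\Hrest}{H_{\rm rest}}

\begin{document}

\begin{center}
{\Large{\bf Bogoliubov Vacuum of Interacting\\[2mm] Majorana Neutrinos}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip .5 truecm

\begin{abstract}
The picture of the Majorana neutrino as a Bogoliubov quasiparticle, with its change of vacuum, has so far rested on quadratic Lagrangians. We establish it nonperturbatively in the presence of interactions, for any number of flavors and any complex mass matrix, at a fixed ultraviolet cutoff and uniformly in the volume $V$. The pair amplitude of the exact vacuum differs from the Bogoliubov form only at second order in the fluctuation of the interaction. Below an explicit bound on the coupling, which does not shrink with the neutrino masses, the exact vacua of two mass matrices differing by $\Delta$ have overlap at most $\exp[-cV\,\tr\Delta^{\dagger}\Delta]$ with $c>0$. The accompanying bounds on the condensation energy and the condensate become exact for free light neutrinos. It follows that a charge conjugation or lepton number transformation which preserves the interactions can preserve the vacuum if and only if it preserves the mass matrix. The hypotheses are verified for Fermi, Yukawa and vector boson couplings.
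\end{abstract}

\section{Introduction}

The analogy between a fermion mass and the gap of a superconductor has connected particle physics with condensed matter physics since the work of Nambu and Jona-Lasinio~\cite{bogoliubov,NJL}. Fujikawa and Tureanu~\cite{FT} proposed that the Majorana neutrino realizes this analogy. For the single flavor seesaw model they showed that a canonical transformation turns the C-violating mass term into a Dirac mass, and they argued that the vacuum must change with it. The transformation was later extended to three generations and developed further~\cite{F1,FT2,F2,F3}. The vacuum was written explicitly as a condensate of massless neutrinos, orthogonal to the massless vacuum, in~\cite{tureanu,KT}; see also the review~\cite{SV}. All these vacua are those of a quadratic Hamiltonian. In the recent treatment~\cite{F3}, for example, the quasiparticles are defined with the weak and Higgs couplings switched off and are then inserted in the vertices.

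In this paper we prove that the quasiparticle and the change of vacuum are properties of the exact interacting ground state. The quasiparticle is controlled by an inequality valid at every coupling strength. For the change of vacuum we need a bound on the coupling, but the masses and their differences may be arbitrarily small. We use neither a perturbation series nor a spectral gap, and the ground state may be degenerate. An ultraviolet cutoff is kept throughout.

\section{Bogoliubov transformation}

A general neutrino sector is described by $n$ left-handed two-component fields $\chi$ and a complex symmetric $n\times n$ mass matrix $M$. In the seesaw model,
\begin{eqnarray}\label{seesaw}
\chi=\left(\begin{array}{c}\nu^{c}_{L}\\ \nu_{L}\end{array}\right),\qquad
M=\left(\begin{array}{cc}m_{R}&m_{D}\\ m_{D}^{T}&m_{L}\end{array}\right),
\end{eqnarray}
with $\nu^{c}_{L}=C\overline{\nu_{R}}^{T}$. We use a cubic box of volume $V$ with antiperiodic boundary conditions and keep the momenta $|k|\leq\Lambda$. Let $K$ be the half of these momenta with $k_{3}>0$. For $k\in K$, the $4n$ components of
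\begin{eqnarray}\label{nambu}
\Psi(k)=\left(\begin{array}{c}\chi(k)\\ i\sigma_{2}\chi^{\dagger}(-k)^{T}\end{array}\right)
\end{eqnarray}
are independent canonical fermion operators. The free Hamiltonian is $\sum_{K}\Psi^{\dagger}h_{M}\Psi$, where
\begin{eqnarray}\label{hM}
h_{M}=|k|\tau+\beta_{M},\quad
\tau=\left(\begin{array}{cc}-\vec{\sigma}\cdot\hat{k}&0\\0&\vec{\sigma}\cdot\hat{k}\end{array}\right),\quad
\beta_{M}=\left(\begin{array}{cc}0&M^{\dagger}\\ M&0\end{array}\right).
\end{eqnarray}
We write $\|\cdot\|$, $\|\cdot\|_{1}$ and $\|\cdot\|_{2}$ for the operator, trace and Hilbert--Schmidt norms. One has $\tau^{2}=1$ and
\begin{eqnarray}\label{algebra}
\{\tau,\beta_{M}\}=0,\quad \|\beta_{M}\|=\|M\|,\quad \tr\beta_{M}^{2}=4\|M\|_{2}^{2},\quad \tr\beta_{M}^{2}\tau=0 .
\end{eqnarray}

The free theory is solved in two steps. The first is a constant unitary rotation of $\chi$, of the kind used in~\cite{FT,F1}. The second mixes a massless annihilation operator at $k$ with a creation operator at $-k$, with coefficients $\sqrt{(\omega\pm|k|)/2\omega}$, where $\omega$ is the energy of the massive neutrino~\cite{KT}. Together they diagonalize $h_{M}$, and the matrix
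\begin{eqnarray}\label{Gamma}
\Gamma_{il}(k)=\langle\Psi_{i}(k)\Psi_{l}^{\dagger}(k)\rangle
\end{eqnarray}
in the free vacuum is the projector on the positive eigenvalues of $h_{M}$. Its off-diagonal block, $\frac{1}{2}M(k^{2}+M^{\dagger}M)^{-1/2}$, is the pair amplitude.

This construction fails once interactions are present, since the vacuum is no longer a product over momenta. We consider
\begin{eqnarray}\label{H}
H(M)&=&\sum_{k\in K}\Psi^{\dagger}h_{M}\Psi+\Hrest+\Hint,\nonumber\\
\Hint&=&\sum_{\alpha}c_{\alpha1}\cdots c_{\alpha p_{\alpha}}O_{\alpha}=\Hint^{\dagger}.
\end{eqnarray}
Here $\Hrest$ is an arbitrary Hamiltonian of all the other fields, and the $O_{\alpha}$ are operators of those fields which include the coupling constants. Each $c$ is a linear combination of the $\Psi$ and $\Psi^{\dagger}$. We put $|c|^{2}=\{c,c^{\dagger}\}$, so that $\|c\|\leq|c|$, and normalize $|c|=1$. The label $\alpha$ may include a position to be integrated over. Each term has even fermion parity, and $1\leq p_{\alpha}\leq p$ for some $p\geq2$. We assume that $H(M)$ is self-adjoint on the domain of $\Hrest$, that the $O_{\alpha}$ are defined there, and that a ground state exists. No symmetry of the interaction is assumed.

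Let $\Omega$ be any normalized ground state, with energy $E$, and let $\langle\cdot\rangle$ denote its expectation values. For fixed $k$ we define
\begin{eqnarray}\label{moments}
&&j_{i}=[\Hint,\Psi_{i}^{\dagger}],\qquad v_{il}=\langle\{\Psi_{i},j_{l}\}\rangle,\qquad \Pi_{il}=\langle\{j_{i}^{\dagger},j_{l}\}\rangle,\nonumber\\
&&h=h_{M}+v,\qquad \mu^{2}=\|\Pi\|,\qquad r^{2}=\|\Pi-v^{2}\| .
\end{eqnarray}
The matrix $v$ is the mean field in the exact vacuum, and $r$ measures the fluctuation around it. For a Yukawa coupling $y$, $v$ is a shift of the mass and $r$ is at most $|y|$ times the root mean square of the scalar field. We shall see that $h$ is Hermitian and $r\leq\mu$.

We now apply the Bogoliubov transformation which diagonalizes $h$. For a unit vector $u$ with $hu=\pm\omega u$ and $\omega>0$, we set $\eta=u^{\dagger}\Psi$ for the upper sign and $\eta=\Psi^{\dagger}u$ for the lower sign. {\em At any strength of the interaction,}
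\begin{eqnarray}\label{quasi}
\|\eta\,\Omega\|^{2}\leq\frac{r^{2}}{\omega^{2}+r^{2}},\qquad \|(H-E-\omega)\,\eta^{\dagger}\Omega\|\leq r .
\end{eqnarray}
{\em If moreover $|h|\geq\omega_{0}>0$, and $P_{\pm}$ project on the positive and negative eigenvalues of $h$, then}
\begin{eqnarray}\label{secondorder}
\|\Gamma-P_{+}\|\leq\frac{2r^{2}}{\omega_{0}^{2}} .
\end{eqnarray}
Thus, for $r\ll\omega_{0}$, the operator $\eta$ nearly annihilates the exact vacuum, $\eta^{\dagger}$ creates an excitation of nearly sharp energy $\omega$, and the pair amplitude has no correction of first order in $r$.

The proof combines the spectral moments of many-body theory~\cite{HL} with a subspace estimate of the type introduced by Davis and Kahan~\cite{DK}. On the direct sum of the Hilbert space and its complex conjugate, define
\begin{eqnarray}
{\cal V}u=\left(\Psi^{\dagger}u\,\Omega,\ \overline{u^{\dagger}\Psi\,\Omega}\right),\qquad L=(H-E)\oplus\left(-\overline{(H-E)}\right),
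\end{eqnarray}
and let $Q$ project on the first summand. The anticommutation relations give ${\cal V}^{\dagger}{\cal V}=1$, and $\Gamma={\cal V}^{\dagger}Q{\cal V}$. Since $\Omega$ is a ground state, $L=(2Q-1)|L|$.

Two vectors of the form $(A\Omega,\overline{A^{\dagger}\Omega})$ have the scalar product $\langle\{A^{\dagger},A'\}\rangle$, and $L$ acts on them by $A\rightarrow[H,A]$. Hence $h={\cal V}^{\dagger}L{\cal V}$, and
\begin{eqnarray}\label{R}
R\equiv L{\cal V}-{\cal V}h\qquad\mbox{satisfies}\qquad {\cal V}^{\dagger}R=0,\quad R^{\dagger}R=\Pi-v^{2}.
\end{eqnarray}
In particular $h$ is Hermitian and $\|R\|=r\leq\mu$. For $hu=\omega u$ we have
\begin{eqnarray}
\omega=({\cal V}u,L{\cal V}u)\leq(Q{\cal V}u,L{\cal V}u)\leq\|Q{\cal V}u\|\sqrt{\omega^{2}+r^{2}} .
\end{eqnarray}
Since $\|\eta\Omega\|^{2}=1-\|Q{\cal V}u\|^{2}$, this is the first bound in \eqref{quasi}, which is Cantelli's inequality for the spectral measure. The vector in the second bound is the first component of $Ru$. For $hu=-\omega u$ one exchanges the two summands.

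To prove \eqref{secondorder}, put $A_{-}=Q{\cal V}P_{-}$ and $A_{+}=(1-Q){\cal V}P_{+}$. From \eqref{R},
\begin{eqnarray}
|L|A_{-}+A_{-}|h|=QRP_{-},\qquad |L|A_{+}+A_{+}|h|=-(1-Q)RP_{+}.
\end{eqnarray}
The equation $|L|A+A|h|=Z$ implies $A=\int_{0}^{\infty}e^{-s|L|}Ze^{-s|h|}ds$, and therefore $\|A_{\pm}\|\leq r/\omega_{0}$. The diagonal blocks of $\Gamma-P_{+}$ are $-A_{+}^{\dagger}A_{+}$ and $A_{-}^{\dagger}A_{-}$, so its block diagonal part has norm at most $r^{2}/\omega_{0}^{2}$.

For the block $\Gamma_{+-}=P_{+}\Gamma P_{-}$, we note that \eqref{R} gives $[h,\Gamma]={\cal V}^{\dagger}QR-R^{\dagger}Q{\cal V}$. Because ${\cal V}^{\dagger}R=0$, the first $Q$ may be replaced by $Q-1$. Thus
\begin{eqnarray}
|h|\Gamma_{+-}+\Gamma_{+-}|h|=-A_{+}^{\dagger}RP_{-}-P_{+}R^{\dagger}A_{-}.
\end{eqnarray}
The right-hand side has norm at most $2r^{2}/\omega_{0}$. The same integral, now with $|h|$ on both sides, gives $\|\Gamma_{+-}\|\leq r^{2}/\omega_{0}^{2}$, and \eqref{secondorder} follows.

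The first bound in \eqref{quasi} cannot be improved. Couple one mode $\eta$ to another fermion $\xi$ by $H=(\omega\eta+r\xi)^{\dagger}(\omega\eta+r\xi)/\omega$. The ground state in which the zero mode $r\eta-\omega\xi$ is filled gives equality.

\section{Change of vacuum}

The bound \eqref{secondorder} distinguishes the vacua of two mass matrices only if the masses differ by more than about $r^{2}/|k|$. This is of no use for realistic light neutrinos, and it says nothing about the overlap of the two states. We now derive bounds in which the interaction changes only the coefficient of the mass difference.

Take two mass matrices $M_{0}\neq M_{1}$ of norm at most $m$, with the same $\Hrest$ and $\Hint$. For example, $M_{1}$ may be the seesaw matrix and $M_{0}$ its Dirac part, or zero. For $0\leq t\leq1$ we write
\begin{eqnarray}
\Delta=M_{1}-M_{0},\quad X=\sum_{k\in K}\Psi^{\dagger}\beta_{\Delta}\Psi,\quad H_{t}=H(M_{0}+t\Delta)=H_{0}+tX,
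\end{eqnarray}
and denote the ground state energy of $H_{t}$ by $E_{t}$. The size of the interaction is measured by a number $W$ such that
\begin{eqnarray}\label{W}
\sum_{\alpha}p_{\alpha}^{2}\|O_{\alpha}\psi\|\leq W+(\psi,(H_{t}-E_{t})\psi)
\end{eqnarray}
for all $t$ and all unit vectors $\psi$ in the domain. For bounded $O_{\alpha}$ one may take $W=\sum p_{\alpha}^{2}\|O_{\alpha}\|$. The last term in \eqref{W} allows unbounded boson fields.

We choose a nonempty shell $K_{\kappa}=\{k\in K:|k|\geq\kappa\}$ with $\kappa>0$ and define
\begin{eqnarray}\label{parameters}
&&I=\sum_{k\in K_{\kappa}}\frac{1}{|k|},\qquad T=\sum_{k\in K}\sqrt{k^{2}+m^{2}},\qquad \delta=\frac{m}{\kappa}+\frac{W}{\kappa^{2}I},\nonumber\\
&&z=1-2\min\left\{\delta,\ \frac{(m+\bar{\mu})^{2}}{\kappa^{2}}\right\}.
\end{eqnarray}
Here $\bar{\mu}\leq\infty$ is an upper bound on $\mu$ in \eqref{moments} for $k\in K_{\kappa}$ and the ground states of all $H_{t}$. Our condition on the coupling is $z>0$, for which either entry of the minimum may be used. Finally, with $d=\|\Delta\|_{2}$,
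\begin{eqnarray}\label{gamma}
\gamma=\frac{z^{2}I\,d^{2}}{1+\delta},\qquad \omega_{*}^{2}=\frac{2(1+\delta)(8T+W)}{z^{2}I},\qquad \lambda_{0}=\frac{1}{\omega_{*}+pd}.
\end{eqnarray}

Our main result is the following. {\em If $z>0$, any normalized ground states $\Omega_{0}$ of $H_{0}$ and $\Omega_{1}$ of $H_{1}$ satisfy}
\begin{eqnarray}
(\Omega_{0},H_{1}\Omega_{0})-E_{1}&\geq&\gamma,\label{energy}\\
(\Omega_{0},X\Omega_{0})-(\Omega_{1},X\Omega_{1})&\geq&2\gamma,\label{condensate}\\
|(\Omega_{0},c_{1}\cdots c_{\ell}\,O\,\Omega_{1})|&\leq&\|O\|\,e^{-\lambda_{0}(\gamma-\ell\|\Delta\|)},\label{overlap}
\end{eqnarray}
{\em where $c_{1},\dots,c_{\ell}$ are any $\ell\geq0$ normalized linear combinations of the neutrino operators and $O$ is any bounded operator of the other fields.}

For a large box, $I\simeq V(\Lambda^{2}-\kappa^{2})/8\pi^{2}$ and $T\propto V$. For the local interactions of the Appendix, $W\propto V$ and $z$ stays positive as $V\rightarrow\infty$. Then $\gamma\propto V$ while $\lambda_{0}$ stays finite and nonzero. The case $\ell=0$, $O=1$ of \eqref{overlap} is the exponential orthogonality of the two vacua. The general case shows that it persists when one adds any fixed number of neutrinos, or even a small density of them, and rearranges the other fields at will. This extends to the interacting theory the orthogonality of the Fock spaces found in~\cite{NJL,KT}.

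The proof consists of showing that the modes in the shell are mostly empty, that pairing them makes $E_{t}$ strictly concave, and that this concavity confines the two vacua to different parts of the spectrum of $X$.

We begin with the occupation numbers in a ground state $\Omega_{t}$ of $H_{t}$. The annihilation operators of the massless theory contained in $\Psi(k)$ are $a=u^{\dagger}\Psi$ with $\tau u=u$ and $a=\Psi^{\dagger}u$ with $\tau u=-u$, for unit vectors $u$. Let $f_{k}$ be the largest value of $\langle a^{\dagger}a\rangle$ among them, attained by $a_{k}$. We claim that
\begin{eqnarray}\label{empty}
\sum_{k\in K_{\kappa}}\frac{1-2f_{k}}{|k|}\geq zI .
\end{eqnarray}
Indeed, $(a_{k}\Omega_{t},(H_{t}-E_{t})a_{k}\Omega_{t})=-\langle a_{k}^{\dagger}[a_{k},H_{t}]\rangle$ is nonnegative, so that
\begin{eqnarray}\label{pull}
|k|f_{k}\leq m\sqrt{f_{k}}-{\rm Re}\,\langle a_{k}^{\dagger}[a_{k},\Hint]\rangle .
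\end{eqnarray}
The last term is at most $\bar{\mu}\sqrt{f_{k}}$ in absolute value. Hence $f_{k}\leq(m+\bar{\mu})^{2}/\kappa^{2}$, which accounts for the second entry of the minimum in \eqref{parameters}.

For the first entry, divide \eqref{pull} by $k^{2}$ and sum over the shell. A monomial of $\Hint$ gives $p_{\alpha}$ terms, in each of which one factor $c$ is removed and
\begin{eqnarray}
c'=\sum_{k\in K_{\kappa}}k^{-2}\{a_{k},c\}\,a_{k}^{\dagger}
\end{eqnarray}
is placed in front. Bessel's inequality gives $|c'|\leq\kappa^{-2}$. Using \eqref{W} and $f_{k}\leq1$, we find $\sum f_{k}/|k|\leq mI/\kappa+W/\kappa^{2}=\delta I$. This proves \eqref{empty}.

Next we estimate the effect of a general quadratic generator $B=\sum_{K}\Psi^{\dagger}b(k)\Psi$, with $\|b\|=\max_{k}\|b(k)\|$. For a unit vector $\psi$ in the domain and $s\geq0$, the function $F(s)=(\psi,e^{-sB}H_{t}e^{sB}\psi)$ obeys
\begin{eqnarray}\label{F2}
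|F''(s)|\leq g_{s}\left[2\sum_{k\in K}\sqrt{k^{2}+m^{2}}\,\|b(k)\|_{2}^{2}+\|b\|^{2}\sum_{\alpha}p_{\alpha}^{2}\|O_{\alpha}\psi\|\right],
\end{eqnarray}
where $g_{s}=1$ if $b$ is anti-Hermitian and $g_{s}=e^{ps\|b\|}$ if $b$ is Hermitian.

To see this, note that the free Hamiltonian contributes $\sum_{K}\Psi^{\dagger}Z\Psi$ with $Z=e^{-sb}[[h_{M},b],b]e^{sb}$ and $M=M_{0}+t\Delta$. This matrix is traceless, and $\|Z\|_{1}\leq4g_{s}\|h_{M}\|\,\|b(k)\|_{2}^{2}$. In any state $0\leq\Gamma\leq1$, so the expectation value $\tr Z(\frac{1}{2}-\Gamma)$ is bounded by $\|Z\|_{1}/2$. This gives the first term. The generator $B$ commutes with $\Hrest$ and the $O_{\alpha}$. It acts linearly on each $c$, with $|[c,B]|\leq\|b\|\,|c|$, and conjugation by $e^{sB}$ preserves $|c|$ when $b$ is anti-Hermitian. Two derivatives of a product of $p_{\alpha}$ factors produce $p_{\alpha}^{2}$ terms, which gives the second term.

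We now use a Bogoliubov transform of the {\em exact} vacuum $\Omega_{t}$ as a trial state for $H_{t'}$. Let
\begin{eqnarray}\label{trial}
b(k)=\vartheta\,(t'-t)\,\frac{\beta_{\Delta}\tau}{|k|}\quad(k\in K_{\kappa}),\qquad \vartheta=\frac{z}{2(1+\delta)},
\end{eqnarray}
and $b(k)=0$ outside the shell. This is anti-Hermitian by \eqref{algebra}. Hence $E_{t'}\leq F(1)$, where $F$ is formed with $H_{t'}$ and $\psi=\Omega_{t}$. Since $\langle[H_{t},B]\rangle=0$, the interaction drops out of the first derivative exactly,
\begin{eqnarray}
F'(0)=(t'-t)\langle[X,B]\rangle=2\vartheta(t'-t)^{2}\sum_{k\in K_{\kappa}}\frac{\langle\Psi^{\dagger}\beta_{\Delta}^{2}\tau\Psi\rangle}{|k|}.
\end{eqnarray}
This cancellation is the reason why no lower bound on $\Delta$ is needed.

The matrices $\beta_{\Delta}^{2}$ and $\tau$ commute. In a common eigenbasis, \eqref{algebra} gives $\Psi^{\dagger}\beta_{\Delta}^{2}\tau\Psi=\sum_{i}q_{i}(a_{i}^{\dagger}a_{i}-\frac{1}{2})$, with massless annihilation operators $a_{i}$, $q_{i}\geq0$ and $\sum q_{i}=4d^{2}$. Its expectation value is at most $-2d^{2}(1-2f_{k})$. From \eqref{empty}, \eqref{F2} and \eqref{W} we thus obtain
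\begin{eqnarray}
F'(0)\leq-4\vartheta zI d^{2}(t'-t)^{2},\qquad |F''|\leq8\vartheta^{2}(1+\delta)Id^{2}(t'-t)^{2}.
\end{eqnarray}
Taylor's formula gives
\begin{eqnarray}\label{tangent}
E_{t'}\leq E_{t}+(t'-t)(\Omega_{t},X\Omega_{t})-\gamma(t'-t)^{2}.
\end{eqnarray}
The choice $t=0$, $t'=1$ is \eqref{energy}, and adding the opposite choice gives \eqref{condensate}. This last step is a quantitative form of the argument of Hohenberg and Kohn~\cite{HK}.

Adding \eqref{tangent} for $t'=0$ and $t'=1$ with weights $1-t$ and $t$, we find $E_{t}\geq(1-t)E_{0}+tE_{1}+\gamma t(1-t)$. Together with $H_{t}\geq E_{t}$, this yields the operator inequality
\begin{eqnarray}\label{barrier}
H_{0}-E_{0}+tY\geq\gamma t(1-t),\qquad Y\equiv X-(E_{1}-E_{0}),
\end{eqnarray}
for every $0\leq t\leq1$. The region $Y\leq0$ is thus classically forbidden for $\Omega_{0}$. We exploit this with exponential weights, as is done for the decay of bound states~\cite{CT}.

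For $0<\lambda\leq\lambda_{0}$, let $\psi$ be the normalized vector proportional to $e^{-\lambda Y}\Omega_{0}$, and let ${\cal E}=(\psi,(H_{0}-E_{0})\psi)$. Form $F$ with $H_{0}$, this $\psi$ and $B=X$. Then $F(0)=E_{0}+{\cal E}$ and $F(\lambda)=E_{0}$, while $F'(0)=(\psi,[H_{0},X]\psi)$ is purely imaginary. Put $x=p\lambda_{0}d<1$. The real part of Taylor's formula, with \eqref{F2} and \eqref{W}, gives
\begin{eqnarray}
{\cal E}\leq\frac{\lambda^{2}d^{2}}{2}\,e^{x}\,(8T+W+{\cal E}).
\end{eqnarray}
Here $\lambda^{2}d^{2}/2\leq x^{2}/8$ and $e^{-x}-x^{2}/8\geq1-x=\lambda_{0}\omega_{*}$. Moreover $d^{2}(8T+W)=\gamma\omega_{*}^{2}/2$ by \eqref{gamma}. Therefore
\begin{eqnarray}
{\cal E}\leq\frac{\gamma\lambda^{2}\omega_{*}}{4\lambda_{0}}\leq\gamma\left(\frac{\lambda}{2\lambda_{0}}\right)^{2}.
\end{eqnarray}
We insert this in \eqref{barrier} with $t=\lambda/2\lambda_{0}$ and obtain
\begin{eqnarray}
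-\frac{\partial}{\partial\lambda}\ln\|e^{-\lambda Y}\Omega_{0}\|=(\psi,Y\psi)\geq\gamma\left(1-\frac{\lambda}{\lambda_{0}}\right).
\end{eqnarray}
Integrating, and repeating the argument with $M_{0}$ and $M_{1}$ exchanged, we have
\begin{eqnarray}\label{tails}
\|e^{-\lambda_{0}Y}\Omega_{0}\|\leq e^{-\lambda_{0}\gamma/2},\qquad \|e^{\lambda_{0}Y}\Omega_{1}\|\leq e^{-\lambda_{0}\gamma/2}.
\end{eqnarray}
The matrix element in \eqref{overlap} equals that of $e^{\lambda_{0}Y}c_{1}\cdots c_{\ell}\,e^{-\lambda_{0}Y}O$ between these two vectors. This operator has norm at most $e^{\ell\lambda_{0}\|\Delta\|}\|O\|$, which completes the proof.

The constants can be tested on one free flavor with $M_{0}=0$ and $M_{1}=m$. With $\omega=\sqrt{k^{2}+m^{2}}$, the exact values for large $V$ and $m\ll\Lambda$ are
\begin{eqnarray}
(\Omega_{0},H_{1}\Omega_{0})-E_{1}&=&\sum_{k\in K}2(\omega-|k|)\simeq\frac{V\Lambda^{2}m^{2}}{8\pi^{2}},\nonumber\\
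-\ln|(\Omega_{0},\Omega_{1})|&=&\sum_{k\in K}\ln\frac{2\omega}{\omega+|k|}\simeq\frac{V\Lambda m^{2}}{16\pi^{2}}.
\end{eqnarray}
For $W=0$ and $m\ll\kappa\ll\Lambda$, our $\gamma$ agrees with the first line. The left-hand side of \eqref{condensate} is $\sum_{K}2m^{2}/\omega\simeq2\gamma$. Both bounds are therefore asymptotically exact. Since $T\simeq V\Lambda^{4}/16\pi^{2}$, we have $\omega_{*}\simeq2\sqrt{2}\Lambda$, and the exponent $\lambda_{0}\gamma$ is $1/\sqrt{2}$ of the exact one.

Some condition on the coupling is necessary in the generality of \eqref{H}. For $\Hint=\mu\sum_{K}\Psi^{\dagger}\Psi$ with $\mu>\sqrt{\Lambda^{2}+m^{2}}$, the ground state is annihilated by every $\Psi$ and does not depend on the mass matrix. For small $m$ and a thin shell, our sufficient condition $\bar{\mu}<\kappa/\sqrt{2}-m$ comes within a factor $\sqrt{2}$ of this threshold.

\section{Charge conjugation and related issues}

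We now return to the question which motivated the quasiparticle picture. For a unitary $n\times n$ matrix $S$, the cutoff theory has a unitary operator ${\cal S}=\exp[\int\chi^{\dagger}(\ln S)\chi]$ with ${\cal S}^{\dagger}\chi{\cal S}=S\chi$. It may be combined with a transformation of the other fields. It preserves the kinetic term and replaces $M$ by $S^{T}MS$. The two charge conjugations compared in~\cite{FT,F1} correspond to
\begin{eqnarray}\label{twoC}
S_{\nu}=\left(\begin{array}{cc}0&1\\1&0\end{array}\right),\qquad
S_{N}=U\left(\begin{array}{cc}1&0\\0&-1\end{array}\right)U^{\dagger},
\end{eqnarray}
where $U$ is unitary and $U^{T}MU$ is real and diagonal. The first exchanges $\nu$ and $\nu^{c}$. The second belongs to the quasiparticle field $N$ and satisfies $S_{N}^{T}MS_{N}=M$.

Suppose first that ${\cal S}$ commutes with $\Hrest+\Hint$. If $\Omega$ is a ground state of $H(M)$, then ${\cal S}^{\dagger}\Omega$ is a ground state of $H(S^{T}MS)$. For $z>0$, \eqref{overlap} gives
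\begin{eqnarray}\label{Soverlap}
|(\Omega,{\cal S}\Omega)|\leq e^{-\lambda_{0}\gamma},\qquad \Delta=S^{T}MS-M .
\end{eqnarray}
If instead $\Delta=0$, then ${\cal S}$ commutes with $H(M)$ and preserves its space of ground states. Thus {\em ${\cal S}$ preserves the space of exact vacua if and only if $S^{T}MS=M$}, since \eqref{energy} excludes any common ground state for $\Delta\neq0$. In particular, a constant rotation of free massless fields leaves their vacuum unchanged, as was noted in~\cite{KT}. The change of vacuum is produced by the change of the mass matrix.

For $\Delta\neq0$, an eigenstate of ${\cal S}$ cannot even approximate the vacuum in energy density. It has the same expectation value for $H_{0}$, $H_{1}$ and $H_{1/2}$, and $E_{0}=E_{1}$. Its energy therefore exceeds the vacuum energy by at least $\gamma/4$.

If ${\cal S}$ reverses the sign of a part $M_{\rm odd}$ of the mass matrix and preserves the remainder, then $\Delta=-2M_{\rm odd}$. For the corresponding mass term $H_{\rm odd}$, \eqref{condensate} becomes
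\begin{eqnarray}\label{odd}
-\langle H_{\rm odd}\rangle\geq\frac{2z^{2}I}{1+\delta}\,\|M_{\rm odd}\|_{2}^{2}.
\end{eqnarray}
An important case is the lepton number rotation by $\pi/2$. It preserves the weak and Dirac-type Yukawa interactions and reverses $m_{L}$ and $m_{R}$. Equation \eqref{odd} then shows that every nonzero Majorana mass produces a lepton number violating condensate of finite density in the interacting vacuum.

The weak interaction violates C, and thus \eqref{Soverlap} does not apply to $S_{\nu}$ when it is included. In this case we use \eqref{secondorder}. Assume that the mean field has the form of a mass term, so that $h=h_{\widetilde{M}}$ with $\widetilde{m}=\|\widetilde{M}\|$. This holds for Yukawa couplings and for couplings to vector fields of vanishing expectation value. The transformation acts on $\Psi$ by $\hat{S}={\rm diag}(S,S^{*})$, and an invariant vacuum would have $\hat{S}^{\dagger}\Gamma\hat{S}=\Gamma$. Forming $S_{N}$ with $\widetilde{M}$, we find, {\em with no symmetry assumption on the interaction,}
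\begin{eqnarray}
\|\hat{S}_{N}^{\dagger}\Gamma\hat{S}_{N}-\Gamma\|&\leq&\frac{4r^{2}}{k^{2}},\label{CN}\\
\|\hat{S}_{\nu}^{\dagger}\Gamma\hat{S}_{\nu}-\Gamma\|&\geq&\frac{|k|\,\|S_{\nu}^{T}\widetilde{M}S_{\nu}-\widetilde{M}\|}{2(k^{2}+\widetilde{m}^{2})}-\frac{4r^{2}}{k^{2}}.\label{Cnu}
\end{eqnarray}

The first line follows from \eqref{secondorder} with $\omega_{0}=|k|$, since $\hat{S}_{N}$ commutes with $h$. For the second, let $h'=\hat{S}_{\nu}^{\dagger}h\hat{S}_{\nu}$, and put $\Theta=h|h|^{-1}=2P_{+}-1$ and $D=|k|\,|h|^{-1}=\frac{1}{2}\{\tau,\Theta\}$, with similar definitions for $h'$. Then
\begin{eqnarray}
D(h-h')D'=|k|(\Theta D'-D\Theta')=\frac{|k|}{2}\,[\Theta(\Theta'-\Theta),\tau].
\end{eqnarray}
Since $D^{-1}$ and $D'^{-1}$ have norm $\sqrt{k^{2}+\widetilde{m}^{2}}/|k|$, this gives
\begin{eqnarray}
\|P_{+}-P_{+}'\|\geq\frac{|k|\,\|h-h'\|}{2(k^{2}+\widetilde{m}^{2})},
\end{eqnarray}
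and \eqref{secondorder} yields \eqref{Cnu}. In the seesaw regime, at momenta $|k|\sim\|m_{R}\|\gg r$, the exact two-point function thus violates the original charge conjugation at order one. The charge conjugation of the quasiparticles is violated at most at order $r^{2}/k^{2}$.

We finally comment on the scope of these results. The theorems of Haag and Coleman~\cite{haag,coleman} relate vacua, representations and symmetries in a continuum relativistic theory, but they provide no estimate in terms of the mass matrix. The stability theorems for gapped free fermions~\cite{stability} require the interaction to be small on a scale set by the gap, which here is the lightest neutrino mass. Our condition $z>0$ compares the interaction and the masses with momenta near the cutoff. On the other hand, $M$ is the bare mass matrix of a cutoff theory. We do not remove the cutoff, and we do not construct a gauge invariant regularization of the electroweak theory.
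\\

To conclude, the description of the Majorana neutrino as a Bogoliubov quasiparticle does not depend on the solvability of the quadratic seesaw Lagrangian. The quasiparticle operators describe the exact interacting vacuum within the errors \eqref{quasi} and \eqref{secondorder}. For $z>0$, every change of the mass matrix, however small, shifts the condensate and leads to an exponentially orthogonal vacuum.

\appendix

\section{Appendix: Explicit examples}

We verify the hypotheses in three models, without any assumption on their unknown ground states. Let $\rho\simeq\Lambda^{3}/6\pi^{2}$ be the number of allowed momenta per unit volume. Each component of $\chi(x)$ is $\sqrt{\rho}$ times a normalized operator $c$. Numerical values refer to a sufficiently large box.

The first model is the Fermi theory, with its charged and neutral currents, for which $p=4$. We regularize the charged leptons and quarks so that their local field components also have norm of order $\sqrt{\rho}$, for example on a lattice of spacing of order $1/\Lambda$. The $O_{\alpha}$ are then bounded, and $W=C_{1}G_{F}\rho^{2}V$. With $\kappa=\Lambda/2$,
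\begin{eqnarray}
\delta\leq\frac{2m}{\Lambda}+C_{2}G_{F}\Lambda^{2}.
\end{eqnarray}
The numbers $C_{1}$ and $C_{2}$ count the terms in the interaction and do not depend on $V$, $M$ or $\Hrest$. Hence \eqref{energy}--\eqref{overlap} hold whenever the cutoff lies well above the neutrino masses and well below the Fermi scale. The electromagnetic and strong interactions belong to $\Hrest$ and may have any strength.

The second model has $n_{B}$ real boson fields $\phi_{l}$, with periodic boundary conditions, momenta $|q|\leq\Lambda$, frequencies $\omega_{lq}\geq m_{B}>0$ and free Hamiltonian $H_{B}=\sum\omega_{lq}\hat{b}_{lq}^{\dagger}\hat{b}_{lq}$. All the fermions, including the charged leptons, have the cutoff of the neutrinos. We collect them with their conjugates in one field $\Xi(x)$, as in \eqref{nambu}, and take
\begin{eqnarray}\label{bosonmodel}
H=H_{F}+H_{B}+\sum_{l}\int\phi_{l}(x)J_{l}(x)\,d^{3}x,\qquad J_{l}=\frac{1}{2}\Xi^{\dagger}G_{l}\,\Xi .
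\end{eqnarray}
Here $H_{F}$ is the free fermion Hamiltonian, and the constant Hermitian matrices $G_{l}$ have the antisymmetry required by Fermi statistics. The vertices without neutrinos are counted in $\Hrest$. Let $\|G_{l}\|\leq\bar{g}$ and $\|J_{l}(x)\|\leq\bar{J}$; the latter is of order $\bar{g}\rho$. There are finitely many oscillators and the coupling is linear in them. Thus $H$ is self-adjoint on the domain of $H_{B}$ and has a discrete spectrum bounded below.

For a unit vector $\psi$, let $\phi_{l}^{(+)}$ be the annihilation part of $\phi_{l}$ and put
\begin{eqnarray}
\zeta_{l}^{2}=\frac{1}{V}\int\|\phi_{l}^{(+)}(x)\psi\|^{2}d^{3}x=\sum_{q}\frac{\|\hat{b}_{lq}\psi\|^{2}}{2V\omega_{lq}},\qquad \zeta=\frac{1}{n_{B}}\sum_{l}\zeta_{l}.
\end{eqnarray}
The commutator of $\phi_{l}^{(+)}(x)$ with its adjoint is at most $\phi_{0}^{2}\equiv\sum_{q}1/(2Vm_{B})\simeq\Lambda^{3}/(12\pi^{2}m_{B})$. Hence
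\begin{eqnarray}\label{rms}
\left(\frac{1}{V}\int\|\phi_{l}(x)\psi\|^{2}d^{3}x\right)^{1/2}\leq\zeta_{l}+\sqrt{\zeta_{l}^{2}+\phi_{0}^{2}}\leq\phi_{0}+2\zeta_{l}.
\end{eqnarray}
The product of the free vacua, used as a trial state, shows that $H_{F}\geq E$. The expectation value of $H_{B}$ is at least $2Vm_{B}^{2}\sum\zeta_{l}^{2}$, and that of the coupling is at least $-2V\bar{J}\sum\zeta_{l}$. It follows that
\begin{eqnarray}\label{apriori}
(\psi,(H-E)\psi)\geq2n_{B}V(m_{B}^{2}\zeta^{2}-\bar{J}\zeta),
\end{eqnarray}
independently of the mass matrix.

By \eqref{rms}, the left-hand side of \eqref{W} is at most $wn_{B}V(\phi_{0}+2\zeta)$, where $w$ is $\bar{g}\rho$ times a number depending only on the number of fermion components. Subtracting \eqref{apriori} and maximizing over $\zeta$, we see that \eqref{W} holds with
\begin{eqnarray}
W=n_{B}V\left[w\phi_{0}+\frac{(w+\bar{J})^{2}}{2m_{B}^{2}}\right].
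\end{eqnarray}

To bound $\mu$, we note that the contribution of $\phi_{l}$ to $[\Hint,\Psi^{\dagger}(k)u]$ is
\begin{eqnarray}
j^{(l)}=\frac{1}{\sqrt{V}}\int e^{ikx}\phi_{l}(x)\,\Xi^{\dagger}(x)G_{l}u\,d^{3}x .
\end{eqnarray}
The fields $\phi_{l}(x)$ commute, and $\{\Xi(x),\Xi^{\dagger}(y)\}$ is the kernel of a projector. For a unit vector $u$ this gives $\{j^{(l)\dagger},j^{(l)}\}\leq\bar{g}^{2}V^{-1}\int\phi_{l}^{2}$. In a ground state, \eqref{apriori} implies $\zeta\leq\bar{J}/m_{B}^{2}$. The triangle inequality and \eqref{rms} then yield
\begin{eqnarray}\label{mubound}
r\leq\mu\leq\bar{\mu}=n_{B}\,\bar{g}\left(\phi_{0}+\frac{2\bar{J}}{m_{B}^{2}}\right),
\end{eqnarray}
for every $k$, every mass matrix and every ground state. This bound stays finite as $V\rightarrow\infty$.

Couplings of electroweak size are within the range of \eqref{mubound}. Take the nine spatial components of $W^{1}$, $W^{2}$ and $Z$, treated as independent massive fields, coupled to the standard currents of three lepton generations. With $g/\cos\theta_{W}\leq0.75$ we have $\bar{g}\leq0.375$. A component $\chi^{\dagger}\sigma_{i}\chi$ of the current of one Weyl field has norm $\rho$. Each generation therefore contributes $g\rho$ to a charged current and $g\rho/\cos\theta_{W}$ to the neutral one, so that $\bar{J}\leq2.25\rho$. For $\Lambda\leq m_{B}=m_{W}$,
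\begin{eqnarray}
\bar{\mu}\leq9\times0.375\times(0.092+0.076)\Lambda<0.57\Lambda .
\end{eqnarray}
The choice $\kappa=0.9\Lambda$ gives $z\geq1/9$ for all mass matrices with $m\leq0.03\Lambda$.

The third model is the single flavor seesaw model of~\cite{FT}, with the Yukawa coupling $y\phi\,\overline{\nu}\nu$ added to the Hamiltonian density. With $\epsilon_{1}=m_{R}+m_{L}$ and $\epsilon_{5}=m_{R}-m_{L}$ real, and Pauli matrices acting on the two fields in \eqref{seesaw},
\begin{eqnarray}
M=\frac{\epsilon_{1}}{2}+m_{D}\sigma_{1}+\frac{\epsilon_{5}}{2}\sigma_{3},\qquad S_{\nu}=\sigma_{1}.
\end{eqnarray}
This is \eqref{bosonmodel} with $n_{B}=1$, $\bar{g}=|y|$ and $\bar{J}=2|y|\rho$. For $|y|\leq1$ and $\Lambda\leq m_{B}$, \eqref{mubound} gives $\bar{\mu}\leq0.16|y|\Lambda$. Again $z\geq1/9$ for $\kappa=0.9\Lambda$, now for all $\|M\|\leq0.4\Lambda$.

The mean field replaces $m_{D}$ by $\widetilde{m}_{D}=m_{D}+y\bar{\phi}$, where $\bar{\phi}$ is the spatial average of $\langle\phi\rangle$ in the exact vacuum. The charge conjugation of the quasiparticles is
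\begin{eqnarray}
S_{N}=\sigma_{1}\cos2\theta+\sigma_{3}\sin2\theta,\qquad \tan2\theta=\frac{\epsilon_{5}}{2\widetilde{m}_{D}}.
\end{eqnarray}
This is the mixing angle of~\cite{FT} with a shifted Dirac mass. It leaves the exact two-point function invariant up to the error \eqref{CN}, which is of order $y^{2}$.

The Yukawa coupling is invariant under the operator ${\cal C}_{\nu}$ which implements $S_{\nu}$. We may therefore use \eqref{Soverlap} and \eqref{odd} with $M_{\rm odd}=\epsilon_{5}\sigma_{3}/2$, and obtain
\begin{eqnarray}
|(\Omega,{\cal C}_{\nu}\Omega)|\leq\exp\left[-\frac{2\lambda_{0}z^{2}I}{1+\delta}\,\epsilon_{5}^{2}\right],\qquad
-\langle H_{\rm odd}\rangle\geq\frac{z^{2}I}{1+\delta}\,\epsilon_{5}^{2}.
\end{eqnarray}
The interacting vacuum can thus be chosen as an eigenstate of the original charge conjugation exactly when $\epsilon_{5}=0$. For every $\epsilon_{5}\neq0$ it carries a C-odd condensate of finite density, and its overlap with its charge conjugate vanishes exponentially with the volume.

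\begin{thebibliography}{99}

\bibitem{bogoliubov}
N. N. Bogoliubov, Sov. Phys. JETP {\bf 7} (1958) 41.

\bibitem{NJL}
Y. Nambu and G. Jona-Lasinio, Phys. Rev. {\bf 122} (1961) 345.

\bibitem{FT}
K. Fujikawa and A. Tureanu, ``Majorana neutrino as Bogoliubov quasiparticle,'' Phys. Lett. B {\bf 774} (2017) 273, arXiv:1708.01438.

\bibitem{F1}
K. Fujikawa, ``Generalized Pauli--Gursey transformation and Majorana neutrinos,'' Phys. Lett. B {\bf 789} (2019) 76, arXiv:1811.02295; ``Majorana neutrino and the vacuum of Bogoliubov quasiparticle,'' Phys. Lett. B {\bf 781} (2018) 295, arXiv:1801.06960.

\bibitem{FT2}
K. Fujikawa and A. Tureanu, ``Seesaw mechanism and pseudo C-symmetry,'' Eur. Phys. J. C {\bf 79} (2019) 752, arXiv:1811.01509; ``Two classes of Majorana neutrinos in the seesaw model,'' Phys. Lett. B {\bf 858} (2024) 139064, arXiv:2405.18702.

\bibitem{F2}
K. Fujikawa, ``Absence of Majorana-Weyl fermions in $d=4$ and the theory of Majorana fermions,'' Phys. Rev. D {\bf 113} (2026) 013001, arXiv:2510.14998.

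\bibitem{F3}
K. Fujikawa, ``Neutrinoless double $\beta$ decay and leptogenesis in seesaw model,'' arXiv:2606.24109.

\bibitem{tureanu}
A. Tureanu, ``Can oscillating neutrino states be formulated universally?,'' arXiv:1902.01232.

\bibitem{KT}
T. Kupiainen and A. Tureanu, ``Seesaw, coherence and neutrino oscillations,'' arXiv:2109.02139.

\bibitem{SV}
L. Smaldone and G. Vitiello, ``Neutrino mixing and oscillations in quantum field theory: a comprehensive introduction,'' arXiv:2111.11809.

\bibitem{HL}
A. B. Harris and R. V. Lange, Phys. Rev. {\bf 157} (1967) 295.

\bibitem{DK}
C. Davis and W. M. Kahan, SIAM J. Numer. Anal. {\bf 7} (1970) 1.

\bibitem{HK}
P. Hohenberg and W. Kohn, Phys. Rev. {\bf 136} (1964) B864.

\bibitem{CT}
J. M. Combes and L. Thomas, Commun. Math. Phys. {\bf 34} (1973) 251; S. Agmon, {\em Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations} (Princeton University Press, 1982).

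\bibitem{haag}
R. Haag, Dan. Mat. Fys. Medd. {\bf 29} (1955) no.~12.

\bibitem{coleman}
S. Coleman, J. Math. Phys. {\bf 7} (1966) 787.

\bibitem{stability}
M. B. Hastings, J. Math. Phys. {\bf 60} (2019) 042201; W. De Roeck and M. Salmhofer, Commun. Math. Phys. {\bf 365} (2019) 773.

\end{thebibliography}

\end{document}
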